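\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{DEF}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\algt}{\mathfrak t}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Convex sets and the real Kirwan map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the real locus of a compact Hamiltonian $T$-manifold, where
$T$ is a torus, and suppose that $Q$ has no $2$-torsion points. Goldin
and Holm proved that the real Kirwan map of $Q$ is surjective, and they
computed its kernel. We give a short proof of both theorems which uses
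neither Morse--Kirwan theory nor reduction in stages. Surjectivity holds
because a generic convex function of the moment map is a perfect
Morse--Bott function. The kernel is then found by Mayer--Vietoris. The
proof applies to the preimage of any closed convex set, and in
particular to singular levels.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let a torus $T$ of dimension $n$ act on a compact connected symplectic
manifold $(M,\omega)$, with moment map $\Phi:M\to\algt^*$. Let $\sigma$
be an involution of $M$ satisfying
$$
\sigma^*\omega=-\omega,\qquad \sigma(t\cdot x)=t^{-1}\cdot\sigma(x),
$$
whose fixed set $Q$, the {\em real locus}, is nonempty. The two
identities make $\Phi\circ\sigma-\Phi$ constant, and it vanishes on $Q$,
so $\Phi$ is $\sigma$-invariant. The group
$$
G=T_\R=\{t\in T\mid t^2=1\}\cong(\Z/2\Z)^n
$$
preserves $Q$. Cohomology has coefficients in $\Z/2\Z$ unless we say
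otherwise.

Kirwan \cite{kirwan} showed that the rational equivariant cohomology of
$M$ maps onto that of a level set of $\Phi$, and Tolman and Weitsman
\cite{TW} described the kernel in terms of fixed points. The Morse
theory of $\Phi$ on $Q$ was begun by Duistermaat \cite{duis}, and the
ring $H_G^*(Q)$ was studied by Biss, Guillemin and Holm \cite{BGH}.
Goldin and Holm \cite{GH} carried the theorems of Kirwan and of Tolman
and Weitsman over to $Q$, under a hypothesis that we now recall.

\begin{DEF}\label{def:torsion}
Let $H$ be the identity component of the stabilizer in $T$ of a point
$p$. Then $p$ is a {\em $2$-torsion point} if some weight of $H$ on the
normal space to $M^H$ at $p$ is divisible by $2$ in the weight lattice
of $H$.
\end{DEF}

For $P\subset\algt^*$ put $Q_P=Q\cap\Phi^{-1}(P)$. The real reduction at
$\mu\in\algt^*$ is $Q/\!/G(\mu)=Q_{\{\mu\}}/G$. Here is the first main
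theorem of \cite{GH}.

\begin{THM}\label{th:surj}
Assume that $Q$ has no $2$-torsion points, and let $\mu$ be a regular
value of $\Phi$ with $T$ acting freely on $\Phi^{-1}(\mu)$. Then the
real Kirwan map
$$
\kappa_\R:H_G^*(Q)\to H_G^*(Q_{\{\mu\}})=H^*(Q/\!/G(\mu))
$$
is surjective.
\end{THM}

To state the second, let $F=Q\cap M^T$. This is also the fixed set of
$G$ in $Q$ (Remark~\ref{re:fixed}). For an affine function $u$ on
$\algt^*$, define the ideal
$$
K_u=\big\{\alpha\in H_G^*(Q)\ \big|\ \alpha\text{ vanishes on }
F\cap\{u\circ\Phi\le0\}\big\}.
$$
When $u(y)=\langle y-\mu,\xi\rangle$ with $\xi\in\algt$, we write
$K_\xi$ for $K_u$. (In \cite{GH} these ideals are written for $\mu=0$.)

\begin{THM}\label{th:kernel}
Under the hypotheses of Theorem~\ref{th:surj}, there is a short exact
sequence
$$
0\to\sum_{\xi\in\algt}K_\xi\to H_G^*(Q)
\xrightarrow{\ \kappa_\R\ }H^*(Q/\!/G(\mu))\to0 .
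$$
\end{THM}

The proofs in \cite{GH} rest on Kirwan's theory of the degenerate
function $\|\Phi\|^2$, transferred to $Q$. So does the extension of
Theorem~\ref{th:surj} to nonabelian groups by Baird and Heydari
\cite{BH}. For $M$ itself, surjectivity can also be proved by reducing
in stages along a suitably generic chain of subtori; see Goldin
\cite{goldin}, Ginzburg, Guillemin and Karshon \cite[Appendix G]{GGK},
and Baird and Lin \cite{BL}. The kernel takes more work. In \cite{TW}
and \cite{GH}, a class is cancelled on one critical set of $\|\Phi\|^2$
after another. Each correction is built from a second degenerate
function $\|\Phi+\lambda a\|^2$, chosen to have the same negative bundle
along that critical set. Jeffrey and Mare \cite{JM} instead derive the
kernel for $M$ from the residue formula, when the fixed points are
isolated.

All of this can be avoided by allowing the point $\mu$ to be a convex
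set.

\begin{THM}\label{th:convex}
Assume that $Q$ has no $2$-torsion points, and let $P\subset\algt^*$ be
closed and convex. Then the restriction $H_G^*(Q)\to H_G^*(Q_P)$ is
surjective. Its kernel is the sum of the ideals $K_u$ over the affine
functions $u$ with $u\le0$ on $P$.
\end{THM}

There are two steps. A convex set can be approximated by sublevel sets
of generic convex functions $h$, and for these $h\circ\Phi$ is
Morse--Bott and perfect. This gives surjectivity. Once surjectivity is
known for all convex sets, a Mayer--Vietoris argument replaces any two
of the inequalities defining $P$ by a single one. Repeating it reduces
the kernel to the case of a half-space.

Several ingredients come from earlier work. The perfection argument is
that of Atiyah and Bott \cite{AB}, who also used convex functions in
place of the norm square; mod $2$ versions of their lemma appear in
\cite{GH} and \cite{BH}. Making the critical set of $\|\Phi\|^2$ smooth
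by a generic shift is an idea found in Paradan \cite{paradan}. Tolman
and Weitsman remark in \cite[Section 3]{TW} that Mayer--Vietoris gives
the kernel for a circle, but they turn to the other method in order to
treat higher rank. Our main point, Lemma~\ref{le:pencil}, is that
Mayer--Vietoris suffices in every rank. Passing from two inequalities to
their convex combinations is a device familiar from elementary proofs of
the minimax theorem, such as \cite{komiya}.

Section~\ref{se:top} contains the topological preliminaries, and
Section~\ref{se:morse} treats convex functions of the moment map. We
prove surjectivity in Section~\ref{se:surj} and compute the kernel in
Section~\ref{se:kernel}. Section~\ref{se:ex} gives an example. No result
of \cite{GH} is used.

\section{Background on equivariant $\Z/2\Z$-cohomology}\label{se:top}

\subsection{Closed invariant sets}
For a closed invariant set $A\subset Q$, we take $H_G^*(A)$ to be the
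Alexander--Spanier (equivalently, \v Cech) cohomology of the Borel
construction. In any bounded range of degrees, $EG$ can be replaced by a
product of spheres, so only compact spaces occur. For compact manifolds,
with or without boundary, this is the singular theory. We use two
standard properties \cite[Chapter 6]{spanier}.

\smallskip\noindent
{\em Continuity.} If $A$ is the intersection of a decreasing sequence of
closed invariant sets $A_i$, then $H_G^*(A)=\varinjlim H_G^*(A_i)$. Thus
every class on $A$ extends to some $A_i$, and a class on $Q$ that
vanishes on $A$ vanishes on some $A_i$.

\smallskip\noindent
{\em Mayer--Vietoris.} Two classes on closed invariant sets $A$ and $B$
that agree on $A\cap B$ are the restrictions of a class on $A\cup B$.

\subsection{The Atiyah--Bott argument}
We write $G_p$ for the stabilizer of $p$ in $G$.

\begin{lemma}\label{le:euler}
Let $E$ be a real $G$-vector bundle over a closed $G$-manifold $C$.
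Suppose that for every $p\in C$, the group $G_p$ fixes no nonzero vector
of $E_p$. Then multiplication by the top equivariant Stiefel--Whitney
class $w$ of $E$ is injective on $H_G^*(C)$.
\end{lemma}

\begin{proof}
Treating each orbit of components separately, and replacing $G$ by the
stabilizer of a component, we may assume that $C$ is connected. Let $L$
be the subgroup acting trivially on $C$. Each of the finitely many
elements of $G\setminus L$ has a nowhere dense fixed set, so $G_p=L$ for
some $p$. Write $G=L\times L'$. Then
$$
H_G^*(C)=H^*(BL)\otimes H_{L'}^*(C),
$$
which we grade by degree in the second factor. The part of $w$ of degree
zero is $w_0\otimes1$, where $w_0$ is the top Stiefel--Whitney class of
the $L$-representation $E_p$. This representation is a sum of nontrivial
characters, so $w_0$ is a product of nonzero linear forms in the
polynomial ring $H^*(BL)$. Hence multiplication by $w_0\otimes1$ is
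injective. If $\alpha\ne0$ has lowest term $\alpha_0$, then $w\alpha$
has lowest term $(w_0\otimes1)\alpha_0\ne0$.
\end{proof}

\begin{lemma}\label{le:perfect}
Let $f$ be a $G$-invariant Morse--Bott function on $Q$ such that
\begin{equation}\label{eq:pos}
\Hess_pf(v,v)\ge0\quad\text{for every critical point $p$ and every }
v\in(T_pQ)^{G_p}.
\end{equation}
Let $c$ be a regular value. Then every class on $\{f\le c\}$ extends to
$Q$. Moreover, a class on $\{f\le c\}$ is zero if it vanishes on the
part of the critical set lying in $\{f\le c\}$.
\end{lemma}

\begin{proof}
Let $C$ be the critical set at one critical level, $E\to C$ its negative
bundle, and $Q^-\subset Q^+$ the sublevel sets just below and just above
that level. By equivariant Morse--Bott theory \cite[Section 1]{AB},
$Q^+$ retracts equivariantly onto $Q^-$ with the disc bundle of $E$
attached. The Thom isomorphism therefore identifies the composite
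$$
H_G^*(Q^+,Q^-)\to H_G^*(Q^+)\to H_G^*(C)
$$
with multiplication by the top Stiefel--Whitney class of $E$. By
\eqref{eq:pos} and Lemma~\ref{le:euler}, the composite is injective. The
exact sequence of the pair now shows that every class on $Q^-$ extends
to $Q^+$, and that a class on $Q^+$ vanishing on both $Q^-$ and $C$ is
zero. Both assertions follow by induction on the critical levels.
\end{proof}

\section{Morse--Bott theory on real loci}\label{se:morse}

From now on we assume that $Q$ has no $2$-torsion points.

\subsection{Components of the moment map}
For $\eta\in\algt$, let $M^\eta$ be the zero set of the vector field
generated by $\eta$. Recall that $\Phi^\eta=\langle\Phi,\eta\rangle$ is
Morse--Bott on $M$, with critical set $M^\eta$ \cite{atiyah}.

Put $Q^\eta=Q\cap M^\eta$. This is the fixed set of the compact group
$\Gamma$ generated by $\sigma$ and the closure of $\exp(\R\eta)$, so it
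is a closed submanifold, with components of possibly different
dimensions. Only finitely many sets $Q^\eta$ occur, because the action
on the compact manifold $M$ has finitely many isotropy algebras. Fix a
metric invariant under $T$ and $\sigma$, and for $p\in Q^\eta$ split
orthogonally
$$
T_pQ=T_pQ^\eta\oplus\nu_p .
$$
Part (a) below is due to Duistermaat \cite{duis}.

\begin{lemma}\label{le:local}
Let $\eta\in\algt$.
\begin{enumerate}
\item[(a)] The critical set of $\Phi^\eta|_Q$ is $Q^\eta$, and the
Hessian at $p\in Q^\eta$ has null space $T_pQ^\eta$.
\item[(b)] For $p\in Q^\eta$, the differential $d\Phi_p$ vanishes on
$\nu_p$.
\item[(c)] For $p\in Q^\eta$, we have $(T_pQ)^{G_p}\subset T_pQ^\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $p\in Q$, the space $T_pM$ is the sum of $T_pQ$ and the
$(-1)$-eigenspace of $d\sigma_p$. Since $\Phi^\eta$ is
$\sigma$-invariant, its differential kills the second summand, and at a
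critical point its Hessian makes the two summands orthogonal. So (a)
follows from the corresponding statement on $M$.

(b) The linear map $d\Phi_p$ is $\Gamma$-invariant, so it kills every
vector orthogonal to $(T_pM)^\Gamma=T_pQ^\eta$.

(c) Let $H$ be as in Definition~\ref{def:torsion}. A weight of $H$ is
trivial on $H\cap G$ exactly when it is divisible by $2$. As $p$ is not
a $2$-torsion point, every vector of $T_pM$ fixed by $H\cap G$ is fixed
by $H$. Now use $H\cap G\subset G_p$ and $\exp(\R\eta)\subset H$.
\end{proof}

\begin{remark}\label{re:fixed}
In \cite{GH} the ideals $K_\xi$ are defined once using $Q\cap M^T$ and
once using $Q^G$. These sets agree. Clearly $F\subset Q^G$. Conversely,
choose $\eta$ in no proper isotropy algebra, so that $Q^\eta=F$, and let
$p$ maximize $\Phi^\eta$ on a component $N$ of $Q^G$. By $G$-invariance,
$p$ is critical on $Q$, so $p\in F$. By (c), $T_pN=T_pF$. The component
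of $F$ through $p$ is thus open and closed in $N$, and equals $N$.
\end{remark}

\subsection{Convex functions of the moment map}
We regard $\zeta\in\algt$ as a linear function on $\algt^*$.

\begin{lemma}\label{le:convex}
Let $h:\algt^*\to\R$ be smooth and convex.
\begin{enumerate}
\item[(a)] The function $f=h\circ\Phi|_Q$ satisfies \eqref{eq:pos}.
\item[(b)] If the Hessian $h''$ is everywhere positive definite, then
$(h+\zeta)\circ\Phi|_Q$ is Morse--Bott for almost every $\zeta\in\algt$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in Q$, put $y=\Phi(p)$ and $\eta=dh_y\in\algt$. Then
$df_p=d(\Phi^\eta|_Q)_p$, so $p$ is critical exactly when $p\in Q^\eta$.
In that case write $v\in T_pQ$ as $v_0+v_1\in T_pQ^\eta\oplus\nu_p$. The
chain rule and Lemma~\ref{le:local}(a),(b) give
\begin{equation}\label{eq:hess}
\Hess_pf(v,v)=h''_y(d\Phi_pv_0,d\Phi_pv_0)+\Hess_p\Phi^\eta(v_1,v_1),
\end{equation}
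where the last term is nondegenerate on $\nu_p$. If $G_p$ fixes $v$,
then $v_1=0$ by Lemma~\ref{le:local}(c). This proves (a).

For (b), let $N$ be one of the finitely many components of the sets
$Q^\eta$, $\eta\in\algt$. Let $A_N$ be the affine span of $\Phi(N)$, and
$V_N$ the parallel vector space. By Sard's theorem, the critical values
of $\Phi:N\to A_N$ form a null set $D_N\subset A_N$. The smooth map
$y\mapsto-dh_y|_{V_N}$ from $A_N$ to $V_N^*$ is between spaces of equal
dimension, so it carries $D_N$ to a null set. For almost every $\zeta$,
the restriction $\zeta|_{V_N}$ avoids this null set for all $N$.
Replacing $h$ by $h+\zeta$, we may therefore assume that
\begin{equation}\label{eq:generic}
\text{every critical point of $h|_{A_N}$ is a regular value of }
\Phi:N\to A_N .
\end{equation}

Now let $p$ be critical for $f$, with $y$ and $\eta$ as above, and let
$N$ be the component of $Q^\eta$ through $p$. Since $\Phi^\eta$ is
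constant on $N$, the functional $\eta=dh_y$ kills $V_N$. By
\eqref{eq:generic}, $C=N\cap\Phi^{-1}(y)$ is a submanifold, with tangent
spaces $\ker d(\Phi|_N)$. Every point of $C$ is critical for $f$, with
the same $y$ and $\eta$. By \eqref{eq:hess}, the null space of the
Hessian at such a point is given by $v_1=0$ and $d\Phi(v_0)=0$, so it is
the tangent space of $C$. Thus each critical point lies on a
nondegenerate critical submanifold, and $f$ is Morse--Bott.
\end{proof}

\section{Surjectivity (Theorem~\ref{th:surj})}\label{se:surj}

\begin{prop}\label{pr:surj}
For every closed convex set $P\subset\algt^*$, the restriction
$H_G^*(Q)\to H_G^*(Q_P)$ is surjective.
\end{prop}

\begin{proof}
We may assume that $P$ is nonempty. Let $\rho$ be the Euclidean distance
to $P$, a convex function on $\algt^*$. By continuity, a given class on
$Q_P$ extends to $\{\rho\circ\Phi\le3\delta\}\subset Q$ for some
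$\delta>0$.

Smooth $\rho$ by convolution, add a small positive multiple of
$\|y\|^2$, and then add a small generic linear function. By
Lemma~\ref{le:convex}, this gives a convex function $h$, with
$|h-\rho|<\delta$ on $\Phi(Q)$, such that $f=h\circ\Phi|_Q$ is
Morse--Bott and satisfies \eqref{eq:pos}. For a regular value
$c\in(\delta,2\delta)$ of $f$, we have
$$
Q_P\subset\{f\le c\}\subset\{\rho\circ\Phi\le3\delta\}.
$$
So the class extends to $\{f\le c\}$, and from there to $Q$ by
Lemma~\ref{le:perfect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surj}]
Take $P=\{\mu\}$. Since $G$ acts freely on $Q_{\{\mu\}}$, the
equivariant cohomology of this manifold is the cohomology of
$Q/\!/G(\mu)$.
\end{proof}

\section{Computing the kernel (Theorem~\ref{th:kernel})}\label{se:kernel}

For a closed convex set $P$, let
$$
I(P)=\ker\big(H_G^*(Q)\to H_G^*(Q_P)\big).
$$
Note that $I(P)\subset I(P')$ whenever $Q_{P'}\subset Q_P$.

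\subsection{One inequality}

\begin{lemma}\label{le:half}
For every affine function $u$, we have $I(\{u\le0\})=K_u$.
\end{lemma}

\begin{proof}
The left side is clearly contained in the right. Let $\alpha\in K_u$.
Since $\Phi(F)$ is finite, there is $\delta>0$ such that $u$ takes no
value in $(0,3\delta]$ on $\Phi(F)$. Choose an affine function $u'$,
with $|u'-u|<\delta$ on $\Phi(Q)$, whose linear part lies in no proper
isotropy algebra. By Lemmas~\ref{le:local}(a) and \ref{le:convex}(a),
$f=u'\circ\Phi|_Q$ is Morse--Bott with critical set $F$ and satisfies
\eqref{eq:pos}. For a regular value $c\in(\delta,2\delta)$,
$$
Q_{\{u\le0\}}\subset\{f\le c\}\subset Q_{\{u\le3\delta\}}.
$$
Hence $\alpha$ vanishes on $F\cap\{f\le c\}$. By Lemma~\ref{le:perfect}
it vanishes on $\{f\le c\}$, and so on $Q_{\{u\le0\}}$.
\end{proof}

\subsection{Replacing two inequalities by one}
Let $A$ and $B$ be closed convex sets whose union is convex. Then
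\begin{equation}\label{eq:glue}
I(A\cap B)=I(A)+I(B).
\end{equation}
Indeed, suppose that $\alpha$ vanishes on $Q_A\cap Q_B$. By
Mayer--Vietoris, some class on $Q_{A\cup B}$ restricts to $\alpha$ on
$Q_A$ and to $0$ on $Q_B$. Proposition~\ref{pr:surj} extends it to a
class $\beta$ on $Q$, and $\alpha=(\alpha-\beta)+\beta\in I(A)+I(B)$.
The other inclusion is clear.

\begin{lemma}\label{le:pencil}
Let $P$ be closed and convex, let $u_0$ and $u_1$ be affine functions,
and put $u_t=(1-t)u_0+tu_1$. Then
$$
I\big(P\cap\{u_0\le0\}\cap\{u_1\le0\}\big)
=\sum_{0\le t\le1}I\big(P\cap\{u_t\le0\}\big).
$$
\end{lemma}

\begin{proof}
The right side is clearly contained in the left. Let $\alpha$ belong to
the left side. By continuity there is $\varepsilon>0$ such that
$\alpha\in I(P_0\cap P_1)$, where
$$
P_t=P\cap\{u_t\le\varepsilon\}.
$$
For $r\le s\le t$, the value of $u_s$ at any point lies between those of
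$u_r$ and $u_t$, so $P_r\cap P_t\subset P_s\subset P_r\cup P_t$. The
sets $P_r\cap P_s$ and $P_s\cap P_t$ therefore have intersection
$P_r\cap P_t$ and convex union $P_s$. By \eqref{eq:glue},
$$
I(P_r\cap P_t)=I(P_r\cap P_s)+I(P_s\cap P_t).
$$
Applying this repeatedly, we get for every $m\ge1$
$$
\alpha\in\sum_{j=0}^{m-1}I\big(P_{j/m}\cap P_{(j+1)/m}\big).
$$
Take $m$ so large that $|u_1-u_0|\le m\varepsilon$ on $\Phi(Q)$. At a
point of $\Phi(Q)$ where $u_{j/m}\le0$, we then have
$u_{(j+1)/m}\le\varepsilon$. So the $j$th summand is contained in
$I(P\cap\{u_{j/m}\le0\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
Surjectivity is Proposition~\ref{pr:surj}. If $u\le0$ on $P$, then
$K_u\subset I(P)$ by Lemma~\ref{le:half}.

For the converse, suppose first that $P$ is defined by finitely many
affine inequalities. Lemma~\ref{le:pencil} writes $I(P)$ as a sum of
ideals $I(P')$, where each $P'$ contains $P$ and is defined by one
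inequality fewer. By induction, $I(P)$ is a sum of ideals
$I(\{u\le0\})=K_u$ with $u\le0$ on $P$. A general $P$ is the
intersection of a decreasing sequence of such polyhedra $P^{(i)}$, and
$I(P)=\bigcup_iI(P^{(i)})$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
Apply Theorem~\ref{th:convex} to $P=\{\mu\}$. If $u(\mu)\le0$ and $u$
has linear part $\xi$, then the set $\{\langle y-\mu,\xi\rangle\le0\}$
lies in $\{u\le0\}$, so $K_u\subset K_\xi$. Hence
$\ker\kappa_\R=\sum_\xi K_\xi$, and Theorem~\ref{th:surj} completes the
exact sequence.
\end{proof}

\section{An example}\label{se:ex}

Let $T=U(1)^{n+1}/U(1)$ act on $M=\C P^n$, and let $\sigma$ be complex
conjugation, so that $Q=\R P^n$. The moment image is a simplex $\Delta$
with barycentric coordinates $\lambda_i=|z_i|^2/\|z\|^2$. Each
stabilizer is a torus whose normal weights form a basis of its weight
lattice, so there are no $2$-torsion points. The Gysin sequence for
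$(\Z/2\Z)^{n+1}$ acting on $S^n$ gives
$$
H_G^*(Q)=(\Z/2\Z)[x_0,\dots,x_n]/(x_0\cdots x_n),\qquad\deg x_i=1,
$$
and restriction to the $i$th fixed point sets $x_i=0$. Thus $K_u$ is
generated by $x_J=\prod_{i\in J}x_i$, where $J$ is the set of vertices
at which $u\le0$.

Let $P\subset\Delta$ be closed, convex and nonempty, and let $\Delta_J$
be the face on which $\lambda_i=0$ for all $i\in J$. By separation of
convex sets, $\Delta_J$ misses $P$ exactly when some affine $u$ is
nonpositive on $P$ and positive at all vertices outside $J$.
Theorem~\ref{th:convex} therefore gives
$$
H_G^*(Q_P)=(\Z/2\Z)[x_0,\dots,x_n]\big/
\big(x_J\ \big|\ \Delta_J\cap P=\emptyset\big).
$$
For an interior point of $\Delta$ this is $\Z/2\Z$, the cohomology of
the one-point reduction. For a vertex it is $H^*(BG)$. When $P$ is cut
out of $\Delta$ by an affine subspace transverse to the faces, it is the
face ring of the simple polytope $P$, in agreement with Davis and
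Januszkiewicz \cite{DJ}.

\end{document}
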